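\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),topsep=2pt,itemsep=2pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ga}{\mathbb{G}_a^n}
\newcommand{\ad}{\mathbb{A}_F}
\newcommand{\ov}{\mathfrak{o}_v}
\newcommand{\fv}{\mathbb{F}_v}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
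\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sns}[1]{\lVert \mathsf{s}_{#1}\rVert}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\title[A short proof of Manin's conjecture for forms of $\ga$]
{A short proof of Manin's conjecture for equivariant compactifications
of forms of $\ga$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alfaraj's theorem on the height zeta function of a
smooth equivariant compactification of a form of $\ga$ over a global function
field. All characters and all boundary components are treated at once, by
applying the Lang--Weil estimate to a variety of jets. No hypothesis on the
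boundary is needed. One clause of the original statement, the list of non-real
poles of maximal order, is false in general; we give counterexamples and prove
a corrected version.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT,BM} relates the growth of the number of rational
points of bounded height on a variety to the position of the canonical class in
the Picard group. Over a global function field it is formulated, together with
Peyre's prediction for the leading constant, in terms of the poles of the
height zeta function \cite{Peyre}.

Chambert-Loir and Tschinkel \cite{CLT} proved the conjecture for equivariant
compactifications of vector groups over number fields. Alfaraj \cite{Alf}
carried their method over to function fields, where $\ga$ has non-trivial forms
and the boundary need not be geometrically reduced. His proof evaluates the
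local Fourier transforms of the height. It requires normal crossings, several
assumptions on the geometrically non-reduced components, and a condition on the
characters. Here we show that the transforms need not be evaluated. This
shortens the proof and removes the assumptions on the boundary. For split
groups, for instance, we obtain \cite[Theorem 1.1]{Alf} without normal
crossings.

\begin{thm}\label{thm:split}
For every smooth equivariant compactification $X$ of $\ga$ over a global
function field, the anticanonical height zeta function converges for
$\re(s)>1$ and continues meromorphically to a larger half-plane. Its pole at
$s=1$ has order $\operatorname{rank}\pic(X)$, and the leading coefficient is
Peyre's constant.
\end{thm}

\subsection{Main theorem}
Let $F$ be a global function field of characteristic $p$ whose field of
constants is $\fq$. For a place $v$ we write $F_v$, $\ov$, $\fv$ for the
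completion, its integers and its residue field, and $q_v=\#\fv=q^{\deg v}$.
Let $G$ be an $F$-form of $\ga$, with $n\geq1$, and let $X$ be a smooth
projective equivariant compactification of $G$. Write
$D=\sum_{\alpha\in\cA}D_\alpha$ for the reduced boundary divisor, with
$D_\alpha$ prime, and let $\cB\subset\cA$ index the components that are not
geometrically reduced.

Each $\cO(D_\alpha)$, with canonical section $\mathsf{s}_\alpha$, is given a
smooth adelic metric as in \cite{Alf}: the local metrics are locally constant,
take their non-zero values in $q^{\z}$, and come from a model at almost all
places. For $x\in G(\ad)$ and $\mathbf{s}\in\mathbb{C}^{\cA}$ put
\[
H(x;\mathbf{s})=\prod_v H_v(x_v;\mathbf{s}),\qquad
H_v(x_v;\mathbf{s})=\prod_{\alpha}\sns{\alpha}_v(x_v)^{-s_\alpha}.
\]
Fix an invariant $n$-form $\omega\neq0$ on $G$ and write
$\Div(\omega)=-\sum\rho_\alpha D_\alpha$, so that $\rho$ is the anticanonical
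class. The $D_\alpha$ form a basis of $\pic(X)_{\mathbb{Q}}$, because the units
on $G$ are constant and $\pic(G)$ is killed by the degree of a splitting field.
Let $\lambda=\sum\lambda_\alpha D_\alpha$ be the class of a big line bundle.
Then all $\lambda_\alpha>0$ (Lemma \ref{lem:translate}), and we set
\[
a_\lambda=\max_\alpha\frac{\rho_\alpha}{\lambda_\alpha},\qquad
\cA_\lambda=\{\alpha:\rho_\alpha=a_\lambda\lambda_\alpha\},\qquad
b_\lambda=\#\cA_\lambda .
\]
Let $\mathbb{F}_{q^{\kappa_\alpha}}$ be the algebraic closure of $\fq$ in
$F(D_\alpha)$, and define
\[
g_\lambda=\gcd_{\alpha\in\cA}(\lambda_\alpha),\qquad
d_\lambda=\gcd_{\alpha\in\cA_\lambda}(\lambda_\alpha),\qquad
e_\lambda=\gcd_{\alpha\in\cA_\lambda}(\kappa_\alpha\lambda_\alpha),
\]
where the gcd of rational numbers is the positive generator of the group they
generate. With
\[
\Lambda(r)=a_\lambda+\frac{2\pi i}{r\log q}\,\z
\]
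we have $\Lambda(g_\lambda)\subset\Lambda(d_\lambda)\subset\Lambda(e_\lambda)$.

Let $\psi$ be a non-trivial character of $\ad/F$. The following hypothesis is
implied by \cite[Condition 9.1]{Alf}. We use it only to locate the poles more
precisely.

\begin{condition}\label{cond}
For some compact open subgroup $\mathbb{K}\subset G(\ad)$ leaving $H$
invariant, each character of $G(\ad)/(G(F)+\mathbb{K})$ can be written as
$\psi\circ f$, where $f\in F[G]$ has no pole along any $D_\beta$ with
$\beta\in\cB$.
\end{condition}

\begin{thm}\label{thm:main}
Let $\lambda$ be the class of a big line bundle on $X$, and let
\[
Z_\lambda(s)=\sum_{x\in G(F)}H(x;\lambda)^{-s}.
\]
\begin{enumerate}
\item The series converges absolutely for $\re(s)>a_\lambda$, uniformly on each
half-plane $\re(s)\geq a_\lambda+\varepsilon$. It extends meromorphically to
$\re(s)>a_\lambda-\delta'$ for some $\delta'>0$. All its poles there lie on
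$\re(s)=a_\lambda$ and have order at most $b_\lambda$.
\item The limit
$c_\lambda=\lim_{s\to a_\lambda}(s-a_\lambda)^{b_\lambda}Z_\lambda(s)$ is
positive.
\item The set $\cP_\lambda$ of poles of order $b_\lambda$ satisfies
$\Lambda(g_\lambda)\subset\cP_\lambda\subset\Lambda(pe_\lambda)$. Under
Condition \ref{cond} we have $\cP_\lambda\subset\Lambda(e_\lambda)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:compare}
The main theorem of \cite{Alf} is Theorem 1.4 there. Under
\cite[Assumption 1.2 and Condition 9.1]{Alf}, it asserts the convergence, the
continuation, and $c_\lambda\neq0$. We prove all three without those
hypotheses.

It also asserts that $\cP_\lambda$ and $\Lambda(d_\lambda)$ agree in the strip
$0\leq\operatorname{Im}(s)<2\pi/\log q$.\footnote{For non-integral $\lambda$,
the formula for $d_\lambda$ in \cite[\S7.4]{Alf} takes denominators over $\cA$
instead of $\cA_\lambda$, which gives a set between $\Lambda(g_\lambda)$ and
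our $\Lambda(d_\lambda)$. In our counterexamples $\lambda$ is integral.}
\emph{This clause is false as stated.} Each inclusion can fail, even for
$G=\ga$ with strict normal crossings boundary. Part (iii) replaces it:
\begin{itemize}
\item Under Condition \ref{cond} it gives
$\cP_\lambda\subset\Lambda(d_\lambda)$ whenever $e_\lambda=d_\lambda$, for
instance when the $D_\alpha$ with $\alpha\in\cA_\lambda$ are geometrically
irreducible. Example \ref{ex:extra} shows that this proviso cannot be dropped.
\item It gives $\Lambda(d_\lambda)\subset\cP_\lambda$ whenever
$g_\lambda=d_\lambda$, for instance when $\lambda=\rho$. Example
\ref{ex:missing} shows that this proviso cannot be dropped either.
\end{itemize}
\end{rem}

Let $N(\lambda,M)$ be the number of $x\in G(F)$ with $H(x;\lambda)=q^M$. The
averaged count of \cite[Corollary 1.6]{Alf} takes the following form.

\begin{cor}\label{cor:count}
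Suppose that all $\lambda_\alpha$ are integers. Put $r=e_\lambda$ if Condition
\ref{cond} holds, and $r=pe_\lambda$ otherwise. Then, as $M\to\infty$,
\[
\frac1r\sum_{j=0}^{r-1}q^{-a_\lambda j}N(\lambda,M+j)\sim
c_\lambda\frac{(\log q)^{b_\lambda}}{(b_\lambda-1)!}\,
q^{a_\lambda M}M^{b_\lambda-1}.
\]
\end{cor}

\subsection{The leading constant}
As a supplement we compute $c_\rho$. Let $\tau(G)$ be the Tamagawa number of
$G$, and let $\tau_X$ be Peyre's measure on $X(\ad)$; both are recalled in
\S\ref{sec:constant}.

\begin{thm}\label{thm:constant}
If $G$ satisfies weak approximation, then
\[
c_\rho=\frac{\tau_X(X(\ad))}{\tau(G)\prod_\alpha\rho_\alpha}.
\]
\end{thm}

For $G=\ga$ this gives Theorem \ref{thm:split}. For general $G$, Alfaraj shows
by separate, cohomological arguments that weak approximation holds and that
the right-hand side is Peyre's constant \cite[Theorem 1.9 and \S9.3]{Alf}. We
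neither reprove nor use those results.

\subsection{The method and earlier work}
The zeta function is a finite sum of Euler products. We analyse them in two
steps. First, H\"older's inequality shows that, besides the integral points,
only the points meeting the boundary to order one affect the poles. Second, as
$v$ varies, the points meeting $D_\alpha$ to order one are parametrised by a
single irreducible variety over $\fq$, on which the character is an
Artin--Schreier character. Since $\fq$ is perfect, the construction works
whether or not $D_\alpha$ is geometrically reduced over $F$. We then sum over
all places of a given degree at once.

These steps replace the Denef formula of \cite[\S7]{Alf}, the case analysis for
non-trivial characters in \cite[\S8]{Alf}, and the Brauer group arguments of
\cite[\S6.2]{Alf} for pole orders divisible by $p$. The study of Picard groups
in \cite[\S3]{Alf} is not needed. Beyond textbook facts, we use the
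presentation of $G$ by an additive polynomial, the self-duality of $\ad$, and
the Lang--Weil estimate. No result of \cite{Alf} enters the proofs.

Several ideas are borrowed. The Poisson formula and the properties of heights
in Lemma \ref{lem:translate} go back to \cite{CLT}. The finiteness of the
Fourier expansion, and the comparison of cosets that gives $c_\lambda>0$, are
taken from \cite{Alf}. Discarding the higher contacts as a set of mass
$O(q_v^{-2})$ is familiar from squarefree sieves \cite{Poonen}; over number
fields, Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} use such a reduction
to first contacts for a large class of groups. Chambert-Loir and Loeser
\cite{CLL} and Bilu \cite{Bilu} express Fourier transforms through residues on
arc spaces, in the motivic setting in characteristic zero. Our contribution is
to apply the Lang--Weil estimate to the total space of first contacts over the
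curve, so that no local oscillatory integral has to be computed.

\subsection{Outline}
In \S\ref{sec:heights} we prove two lemmas on heights, and in
\S\ref{sec:poisson} the Poisson formula. The Fourier transforms are treated in
\S\ref{sec:fourier}, and the proof of Theorem \ref{thm:main} ends in
\S\ref{sec:proof}. The last two sections are complements:
\S\ref{sec:constant} computes the leading constant, and \S\ref{sec:examples}
contains the examples.

\section{Heights and measures}\label{sec:heights}

\subsection{Models and measures}
Normalise the Haar measure on $F_v$ by $\vol(\ov)=1$, and put
\[
\tau_v=H_v(\cdot\,;\rho)^{-1}|\omega|_v .
\]
The height cancels the poles of $\omega$. Hence $\tau_v$ extends to a measure
on $X(F_v)$ with positive, locally constant density in every chart.

Let $S$ be a finite set of places, which we enlarge when necessary, and let
$\cC$ be the complement of $S$ in the curve of $F$. Choose a smooth projective
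model $\cX\to\cC$ of $X$, and let $\cD_\alpha$ and $\cD$ be the closures of
$D_\alpha$ and $D$. By spreading out, we may assume the following.
\begin{itemize}
\item For $v\notin S$, the norm $\sns{\alpha}_v$ is the absolute value of a
local equation of $\cD_\alpha$.
\item The divisor of $\omega$ on $\cX$ is $-\sum\rho_\alpha\cD_\alpha$.
\item $\cG=\cX\setminus\cD$ is a group scheme acting on $\cX$, and its fibres
are forms of $\ga$.
\end{itemize}
For $v\notin S$, every residue class modulo the $m$-th power of the maximal
ideal in $\cX(\ov)=X(F_v)$ then has $\tau_v$-measure $q_v^{-nm}$. Forms of
$\ga$ over a perfect field are split, so $\#\cG(\fv)=q_v^n$ and
$\tau_v(\cG(\ov))=1$. In particular $dx=\prod_v|\omega|_v$ is a Haar measure on
$G(\ad)$.

\subsection{Translations}

\begin{lem}\label{lem:translate}
\hfill
\begin{enumerate}
\item $H$ is invariant under a compact open subgroup
$\mathbb{K}\subset G(\ad)$.
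\item For $y\in G(\ad)$ and real $\lambda$, the ratio
$H(x+y;\lambda)/H(x;\lambda)$ lies between two positive constants independent
of $x\in G(\ad)$.
\item If $\lambda$ is big, then $\lambda_\alpha>0$ for all $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The divisors $G\times D_\alpha$ are prime, as $G$ is geometrically integral.
The automorphism $(y,x)\mapsto(y,x+y)$ of $G\times X$ permutes them and is the
identity on $\{0\}\times X$, so it fixes each of them. Therefore
\[
(y,x)\longmapsto\sns{\alpha}_v(x+y)\big/\sns{\alpha}_v(x)
\]
extends to a positive, locally constant function on $G(F_v)\times X(F_v)$,
equal to $1$ for $y=0$. Since $X(F_v)$ is compact, this function takes finitely
many values for fixed $y$, and equals $1$ for $y$ in a compact open subgroup.
The equality of divisors spreads out, so for almost all $v$ the subgroup can be
taken to be $\cG(\ov)$. This proves (i) and (ii).

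For (iii), Kodaira's lemma gives $m\geq1$ such that $E=m\lambda-D$ is integral
and $H^0(X,\cO(E))\neq0$. As $E$ is invariant, this space is a
subrepresentation of $F[G]$. As $G$ is unipotent, it contains a non-zero fixed
vector, that is, a non-zero constant. Hence $E\geq0$.
\end{proof}

\subsection{Integrability near the boundary}
Put $\sns{D}_v=\prod_\alpha\sns{\alpha}_v$. The next bound takes the place of
normal crossings.

\begin{lem}\label{lem:integrable}
There are $0<\delta<1/4$ and $C>0$ such that, for every place $v$,
\[
\int_{X(F_v)}\sns{D}_v^{-4\delta}\,d\tau_v\leq C .
\]
\end{lem}

\begin{proof}
Cover $X$ by finitely many affine open sets $U$, each with an \'etale map
$\phi\colon U\to\mathbf{A}^n$ and an equation $z$ for $D$. Some polynomial
$Q\neq0$ vanishes on $\phi(D\cap U)$, and $z$ divides $Q\circ\phi$ because $D$
is reduced. After a linear change of coordinates and a rescaling, $Q$ is monic
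in the first variable. Multiplying by a power of that variable, we may take its
degree $r\geq1$ in that variable to be the same for all $U$.

Fix the other variables. If $|Q|_v\leq\xi$, then the first variable lies within
$\xi^{1/r}$ of one of the $r$ roots in $\overline{F}_v$, hence in a set of
measure at most $r\xi^{1/r}$. Choose $\delta>0$ with $4\delta<1/r$. Then
$|Q|_v^{-4\delta}$ is locally integrable on $F_v^n$, and its integral over
$\ov^n$ is bounded independently of $v$.

For almost all $v$ these data extend over $\ov$, and the sets $U(\ov)$ cover
$X(F_v)$. On $U(\ov)$ we have $\sns{D}_v=|z|_v\geq|Q\circ\phi|_v$. Moreover
$\phi\colon U(\ov)\to\ov^n$ preserves measure locally, and its fibres have size
bounded independently of $v$. This gives a uniform bound at these places. At
each of the finitely many others, cover $X(F_v)$ by finitely many compact open
subsets of the $U(F_v)$. On these the same comparisons hold up to constants, so
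the integral is finite.
\end{proof}

\section{Characters and the Poisson formula}\label{sec:poisson}

For $c$ in a finite field $\mathbb{F}_Q$ of characteristic $p$, put
$\mathbf{e}_Q(c)=\exp(2\pi i\Tr_{\mathbb{F}_Q/\mathbb{F}_p}(c)/p)$. Fix
$t\in F\setminus F^p$. We take
\[
\psi=\prod_v\psi_v,\qquad \psi_v(a)=\mathbf{e}_{q_v}\big(\res_v(a\,dt)\big),
\]
which is trivial on $F$ by the residue theorem. The characters of $\ad/F$ are
the maps $x\mapsto\psi(ax)$ with $a\in F$ \cite[IV, \S2, Theorem 3]{Weil}. In
particular, the choice of $\psi$ does not affect Condition \ref{cond}.

\begin{lem}\label{lem:compact}
The group $G(\ad)/G(F)$ is compact, and each of its characters has the form
$\psi\circ f$ with $f\in F[G]$.
\end{lem}

\begin{proof}
Being smooth, affine, commutative and killed by $p$, the group $G$ is the
kernel of an additive polynomial $P\colon\mathbb{G}_a^{n+1}\to\mathbb{G}_a$
\cite[Proposition B.1.13]{CGP}. Write $\ad^{n+1}=F^{n+1}+K$ with $K$ a compact
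subgroup. The set $P(F^{n+1})\cap P(K)$ is discrete and compact, so it equals
$\{P(r_1),\dots,P(r_h)\}$ for some $r_i\in F^{n+1}$. Let $x\in G(\ad)$ and
write $x=r+k$ with $r\in F^{n+1}$ and $k\in K$. Then $P(r)=P(-k)=P(r_i)$ for
some $i$, so $r-r_i\in G(F)$. Thus the compact set
$G(\ad)\cap\bigcup_i(r_i+K)$ maps onto $G(\ad)/G(F)$.

It follows that $G(\ad)/G(F)\to(\ad/F)^{n+1}$ is a closed embedding. Every
character of the source therefore extends to the target, and so equals
$\psi\circ f$ for a linear form $f$.
\end{proof}

Fix $\mathbb{K}$ as in Lemma \ref{lem:translate}. The subgroup
$\mathbb{U}=G(F)+\mathbb{K}$ is open, so it has finite index by Lemma
\ref{lem:compact}. Choose a finite set $\cF\subset F[G]$, containing $0$, such
that $\psi\circ f$ runs once through the characters of $G(\ad)/\mathbb{U}$ as
$f$ runs through $\cF$. When Condition \ref{cond} holds, we choose $\mathbb{K}$
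and $\cF$ as it provides. For $f\in F[G]$ put
\[
\hat H(f;\mathbf{s})=\int_{G(\ad)}H(x;\mathbf{s})^{-1}\psi(f(x))\,dx .
\]

\begin{prop}\label{prop:poisson}
If $H(\cdot\,;s\lambda)^{-1}$ is integrable, then $Z_\lambda(s)$ converges
absolutely and
\begin{equation}\label{eq:poisson}
\vol\big(G(\ad)/G(F)\big)\,Z_\lambda(s)
=\#\cF\int_{\mathbb{U}}H(x;s\lambda)^{-1}dx
=\sum_{f\in\cF}\hat H(f;s\lambda).
\end{equation}
\end{prop}

\begin{proof}
By $\mathbb{K}$-invariance, $\sum_{x\in G(F)}H(x+y;s\lambda)^{-1}$ does not
depend on $y\in\mathbb{U}$, and the same holds with absolute values.
Integrating over $\mathbb{U}/G(F)$, which has index $\#\cF$ in $G(\ad)/G(F)$,
gives the convergence and the first equality. The second is the orthogonality
of the characters of the finite group $G(\ad)/\mathbb{U}$.
\end{proof}

\section{Fourier transforms at an arbitrary character}\label{sec:fourier}

Fix $f\in F[G]$, possibly zero. Enlarge $S$ so that $f$ is regular on $\cG$ and
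$t\colon\cC\to\mathbf{A}^1_{\fq}$ is \'etale. For $v\notin S$ we then have
$\ov=\fv[[\epsilon]]$ with $\epsilon=t-t(v)$, and $\res_v(a\,dt)$ is the
coefficient of $\epsilon^{-1}$ in $a$. Implied constants may depend on $X$, $f$
and the choices made below, but never on $v$.

We use the Lang--Weil estimate \cite{LW} in the following form. An affine
variety of dimension $N$ over $\mathbb{F}_Q$ has $O(Q^N)$ rational points, and
it has $Q^N+O(Q^{N-1/2})$ if it is geometrically irreducible. The constants
depend only on the number of variables and on the number and degrees of the
equations.

\subsection{Contacts of order one}\label{subsec:jets}
Fix $\alpha\in\cA$, and regard $\cX$ as a smooth variety of dimension $n+1$
over $\fq$. The reduced divisor $\cD_\alpha$ is generically smooth over this
perfect field. We may therefore choose an affine open set $\cU\subset\cX$,
meeting $\cD_\alpha$ and no other component of $\cD$, such that
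\begin{itemize}
\item $Y=\cD_\alpha\cap\cU$ is smooth over $\fq$ and is defined by one equation
$z$;
\item there is an \'etale map
$(t,x_1,\dots,x_n)\colon\cU\to\mathbf{A}^{n+1}_{\fq}$.
\end{itemize}
If $\alpha\notin\cB$, then $D_\alpha$ is generically smooth over $F$, and we
take $x_1=z$. Fix $m\geq1$ such that $z^mf$ is regular on $\cU$.

Let $L$ be an $\fq$-algebra. By an \emph{arc} with centre $y\in Y(L)$ we mean a
point $\gamma\in\cU(L[[\epsilon]])$ with $\gamma(0)=y$ and
$t(\gamma)=t(y)+\epsilon$. By \'etaleness, such arcs correspond bijectively to
families $(u_{ij})$ in $L$, through
\[
x_i(\gamma)=x_i(y)+\sum_{j\geq1}u_{ij}\epsilon^j\qquad(1\leq i\leq n).
\]
We have $z(\gamma)=\ell\epsilon+O(\epsilon^2)$, where
\[
\ell=\frac{\partial z}{\partial t}(y)
+\sum_{i}\frac{\partial z}{\partial x_i}(y)\,u_{i1}.
\]
As $Y$ is smooth, these partial derivatives have no common zero on $Y$. Define
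\[
V=\big\{(y,(u_{ij})_{j\leq m}):\ell\neq0\big\}\subset Y\times\mathbf{A}^{nm}.
\]
This is a smooth irreducible affine variety of dimension $N=n(m+1)$, with field
of constants $\mathbb{F}_{q^{\kappa_\alpha}}$. It dominates $\cC$, and we write
$V_v$ for its fibre over $v$. When $\ell$ is invertible, the coefficient $R$ of
$\epsilon^{-1}$ in
\[
f(\gamma)=\epsilon^{-m}\cdot(z^mf)(\gamma)\cdot(z(\gamma)/\epsilon)^{-m}
\]
depends only on $\gamma$ modulo $\epsilon^{m+1}$. Thus $R$ is a regular
function on $V$. We add a subscript $\alpha$ to $Y$, $V$ and $R$ when needed.

For $v\notin S$, let $\Sigma_{\alpha,v}$ be the set of $x\in\cX(\ov)$ that
reduce into $Y_\alpha$ and satisfy $v(z(x))=1$. Put
\[
I_{\alpha,v}=\int_{\Sigma_{\alpha,v}}\psi_v(f(x))\,d\tau_v,\qquad
\Delta_v=G(F_v)\setminus\Big(\cG(\ov)\cup\bigcup_\alpha\Sigma_{\alpha,v}\Big).
\]

\begin{lem}\label{lem:contact}
For $v\notin S$ we have $\tau_v(\Delta_v)=O(q_v^{-2})$ and
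\[
I_{\alpha,v}=q_v^{-N}\sum_{\xi\in V_v(\fv)}\mathbf{e}_{q_v}(R(\xi))
=O(q_v^{-1}).
\]
\end{lem}

\begin{proof}
The points of $\cX(\ov)$ reducing to $y\in Y_v(\fv)$ are exactly the arcs with
centre $y$. So $\Sigma_{\alpha,v}$ is a disjoint union of classes modulo
$\epsilon^{m+1}$, indexed by $V_v(\fv)$. Each class has measure $q_v^{-N}$, and
on it $\res_v(f\,dt)=R$. This gives the formula, and the bound follows from
$\dim V_v\leq N-1$.

A point of $\Delta_v$ either reduces into $\cD\setminus\bigcup Y_\alpha$, or
reduces into some $Y_\alpha$ and has $\ell=0$. Almost all fibres of
$\cD\setminus\bigcup Y_\alpha$ have dimension at most $n-2$, so points of the
first kind have measure $O(q_v^{-2})$. For each of the $O(q_v^{n-1})$ centres
in $Y_\alpha$, the affine function $\ell$ of the $u_{i1}$ is not identically
zero. It therefore vanishes on a proportion at most $q_v^{-1}$ of the residue
class, which has measure $q_v^{-n}$.
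\end{proof}

\subsection{Summing over the places of a given degree}
Write $\wp(\eta)=\eta^p-\eta$ and $\kappa=\kappa_\alpha$. If
\begin{equation}\label{eq:AS}
R=\wp(\eta)+c\quad\text{for some }\eta\in\cO(V)\text{ and }
c\in\mathbb{F}_{q^\kappa},
\end{equation}
put $\theta_\alpha(f)=\mathbf{e}_{q^\kappa}(c)$, a $p$-th root of unity. This
is well defined, as $c$ is unique modulo $\wp(\mathbb{F}_{q^\kappa})$. If
\eqref{eq:AS} fails, put $\theta_\alpha(f)=0$.

\begin{lem}\label{lem:sum}
The sum of $I_{\alpha,v}$ over the places $v\notin S$ of degree $k$ vanishes if
$\kappa\nmid k$. If $k=\kappa j$, it equals
$\theta_\alpha(f)^j/j+O(q^{-k/2})$.
\end{lem}

\begin{proof}
If $\kappa\nmid k$, then $V(\mathbb{F}_{q^k})$ is empty. Let $k=\kappa j$. Each
place of degree $k$ gives $k$ conjugate points of $\cC(\mathbb{F}_{q^k})$.
There are $O(q^{k/2})$ other points, each with $O(q^{k(N-1)})$ points of $V$
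above it. By Lemma \ref{lem:contact},
\[
\sum_{\deg v=k}I_{\alpha,v}
=\frac{q^{-kN}}{k}\sum_{\xi\in V(\mathbb{F}_{q^k})}\mathbf{e}_{q^k}(R(\xi))
+O(q^{-k/2}).
\]
The $\kappa$ embeddings of $\mathbb{F}_{q^\kappa}$ in $\mathbb{F}_{q^k}$ over
$\fq$ contribute equally to the sum on the right. We may thus replace $1/k$ by
$1/j$ and regard $V$ as a geometrically irreducible variety over
$\mathbb{F}_{q^\kappa}$. It has $q^{kN}(1+O(q^{-k/2}))$ points over
$\mathbb{F}_{q^k}$. If \eqref{eq:AS} holds, every term equals
$\theta_\alpha(f)^j$ and we are done.

Suppose that \eqref{eq:AS} fails. Then the cover $\wp(T)=R$ of $V$ is
geometrically irreducible. Indeed, otherwise $T$ would generate a constant
extension of the function field of $V$. Artin--Schreier theory would then give
\eqref{eq:AS} with $\eta$ rational, and $\eta$ would be regular since $V$ is
normal. For $c\in\mathbb{F}_{q^k}$, the twist $\wp(T)=R-c$ has $p$ rational
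points above each $\xi$ with $\Tr R(\xi)=\Tr c$, and no others. By Lang--Weil,
$\Tr R$ takes each value in $\mathbb{F}_p$ at $q^{kN}(1/p+O(q^{-k/2}))$ points.
The main terms cancel in the character sum.
\end{proof}

The next lemma is used for the last assertion of Theorem \ref{thm:main}.

\begin{lem}\label{lem:theta}
If $f$ has no pole along $D_\alpha$, then $\theta_\alpha(f)=1$. If
$\alpha\notin\cB$, then $\theta_\alpha(f)\in\{0,1\}$.
\end{lem}

\begin{proof}
In the first case $R=0$. In the second, $x_1=z$. Restrict $R$ to the subvariety
$Y\times\mathbb{G}_m\subset V$ on which $u_{11}=u$ is invertible and all other
$u_{ij}$ vanish. There $z(\gamma)=u\epsilon$, and the coefficient of
$\epsilon^{m-1}$ in $(z^mf)(\gamma)$ is a polynomial in $u$ of degree at most
$m-1$. Hence $R$ restricts to an element of $u^{-1}\cO(Y)[u^{-1}]$. If
\eqref{eq:AS} holds, comparing coefficients of $u^0$ gives $c=-\wp(\eta_0)$
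with $\eta_0\in\cO(Y)$. Then $\eta_0$ is algebraic over $\fq$, so it lies in
$\mathbb{F}_{q^\kappa}$, and $c$ has trace zero.
\end{proof}

\subsection{The Euler product}

\begin{prop}\label{prop:euler}
Let $\delta$ be as in Lemma \ref{lem:integrable}. If $\re(w_\alpha)>0$ for all
$\alpha$, then $H(\cdot\,;\rho+\mathbf{w})^{-1}$ is integrable and
\[
\hat H(f;\rho+\mathbf{w})=\Phi_f(\mathbf{w})\prod_{\alpha\in\cA}
\big(1-\theta_\alpha(f)\,q^{-\kappa_\alpha w_\alpha}\big)^{-1},
\]
where $\Phi_f$ is holomorphic on the domain
$\{\re(w_\alpha)>-\delta\text{ for all }\alpha\}$. For $f=0$, every
$\theta_\alpha(f)$ is $1$, and $\Phi_0$ is positive at the real points of this
domain.
\end{prop}

\begin{proof}
By Lemma \ref{lem:integrable}, each local factor
\[
\hat H_v=\int_{G(F_v)}\prod_\alpha\sns{\alpha}_v^{w_\alpha}\,
\psi_v(f)\,d\tau_v
\]
converges absolutely and is holomorphic on the stated domain. Let $v\notin S$.
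The set $\cG(\ov)$ contributes $1$, and $\Sigma_{\alpha,v}$ contributes
$I_{\alpha,v}q_v^{-w_\alpha}$. By H\"older's inequality and Lemmas
\ref{lem:integrable} and \ref{lem:contact}, the rest is bounded by
\[
\int_{\Delta_v}\sns{D}_v^{-\delta}\,d\tau_v\leq
\tau_v(\Delta_v)^{3/4}\,C^{1/4}=O(q_v^{-3/2}).
\]
Thus, uniformly on the domain,
\begin{equation}\label{eq:local}
\hat H_v=1+A_v+O(q_v^{-3/2}),\qquad
A_v=\sum_\alpha I_{\alpha,v}\,q_v^{-w_\alpha}=O(q_v^{-3/4}).
\end{equation}
Put $A_v=0$ for $v\in S$. Since $\hat H_ve^{-A_v}=1+O(q_v^{-3/2})$ for
$v\notin S$, the product $\prod_v\hat H_ve^{-A_v}$ converges absolutely to a
holomorphic function.

If all $\re(w_\alpha)>0$, then $\sum_v|A_v|$ converges. The case of $f=0$ and
real $\mathbf{w}$ gives the integrability, and hence $\hat H=\prod_v\hat H_v$
in general. By Lemma \ref{lem:sum},
\[
\sum_{v\notin S}I_{\alpha,v}\,q_v^{-w}
=-\log\big(1-\theta_\alpha(f)q^{-\kappa_\alpha w}\big)+h_\alpha(w),
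\]
where $h_\alpha$ is a power series in $q^{-w}$ that converges for
$\re(w)>-1/2$. The formula follows, with
\[
\Phi_f(\mathbf{w})=\prod_\alpha e^{h_\alpha(w_\alpha)}\prod_v\hat H_ve^{-A_v}.
\]
For $f=0$ and real $\mathbf{w}$, all factors of this absolutely convergent
product are positive.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We abbreviate $a=a_\lambda$ and $b=b_\lambda$.

\subsection{Proof of Theorem \ref{thm:main}}
Take $\mathbf{w}=s\lambda-\rho$. For $\alpha\in\cA_\lambda$ we have
$w_\alpha=\lambda_\alpha(s-a)$, while for the other $\alpha$ we have
$\re(w_\alpha)>0$ already on the line $\re(s)=a$. Propositions
\ref{prop:poisson} and \ref{prop:euler} give absolute convergence for
$\re(s)>a$. As for any Dirichlet series, it is uniform on
$\re(s)\geq a+\varepsilon$. They also give
\begin{equation}\label{eq:Z}
Z_\lambda(s)=\sum_{f\in\cF}\varphi_f(s)\prod_{\alpha\in\cA_\lambda}
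\big(1-\theta_\alpha(f)\,q^{-\kappa_\alpha\lambda_\alpha(s-a)}\big)^{-1},
\end{equation}
where the finitely many functions $\varphi_f$ are holomorphic on
$\re(s)>a-\delta'$ for some $\delta'>0$. Each of the $b$ factors has at most
simple poles, all on $\re(s)=a$. This proves (i).

Let $y$ run through representatives of $G(\ad)/\mathbb{U}$. For real
$s\in(a,a+1]$, Lemma \ref{lem:translate}(ii) and \eqref{eq:poisson} give
\[
\hat H(0;s\lambda)=\sum_y\int_{\mathbb{U}}H(x+y;\lambda)^{-s}dx
\ll\int_{\mathbb{U}}H(x;\lambda)^{-s}dx\ll Z_\lambda(s).
\]
By Proposition \ref{prop:euler}, $(s-a)^b\hat H(0;s\lambda)$ has a positive
limit as $s\to a^+$. The limit $c_\lambda$ exists by (i), and is therefore
positive. This proves (ii).

The heights $H(x;\lambda)$ lie in $q^{g_\lambda\z}$, so $Z_\lambda$ has period
$2\pi i/(g_\lambda\log q)$. With (ii) this gives
$\Lambda(g_\lambda)\subset\cP_\lambda$. Now let $s\in\cP_\lambda$. By
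\eqref{eq:Z}, some $f\in\cF$ satisfies
\[
q^{\kappa_\alpha\lambda_\alpha(s-a)}=\theta_\alpha(f)
\qquad\text{for all }\alpha\in\cA_\lambda .
\]
These numbers are non-zero, so they are $p$-th roots of unity. Hence so is
$q^{e_\lambda(s-a)}$, which means that $s\in\Lambda(pe_\lambda)$. Under
Condition \ref{cond} they all equal $1$, by Lemma \ref{lem:theta}, and then
$s\in\Lambda(e_\lambda)$. This proves (iii). \qed

\subsection{Proof of Corollary \ref{cor:count}}
As a function of $T=q^{-s}$, the series $\sum_M N(\lambda,M)T^M$ is meromorphic
on a disc of radius greater than $q^{-a}$. Subtracting its principal parts on
$|T|=q^{-a}$ and applying Cauchy's estimate gives
\[
N(\lambda,M)=\frac{(\log q)^b}{(b-1)!}\,q^{aM}M^{b-1}
\Big(\sum_{\zeta^r=1}C_\zeta\,\zeta^M+o(1)\Big)
\]
for some constants $C_\zeta$, with $C_1=c_\lambda$. Averaging over $r$
consecutive values of $M$ removes the terms with $\zeta\neq1$. \qed

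\section{The leading constant}\label{sec:constant}

Let $g_F$ be the genus of $F$, and let $F_\alpha$ be the separable closure of
$F$ in $F(D_\alpha)$. Write $\zeta_{F_\alpha,v}$ for the product of the Euler
factors of $\zeta_{F_\alpha}$ above $v$. We use the normalisations
\begin{align*}
\tau(G)&=q^{n(1-g_F)}\vol\big(G(\ad)/G(F)\big),\\
\tau_X(X(\ad))&=q^{n(1-g_F)}\prod_\alpha\Res_{s=1}\zeta_{F_\alpha}(s)
\prod_v\frac{\tau_v(X(F_v))}{\prod_\alpha\zeta_{F_\alpha,v}(1)},
\end{align*}
as in \cite{Peyre} and \cite[\S9.3]{Alf}. To exclude the non-trivial
characters, we deform an arbitrary contact with the boundary into contacts of
order one.

\begin{lem}\label{lem:deform}
If $\theta_\alpha(f)=1$ for all $\alpha$, then $\psi_v(f(x))=1$ for all
$v\notin S$ and all $x\in G(F_v)$.
\end{lem}

\begin{proof}
Constants of trace zero are values of $\wp$, so $R_\alpha\in\wp(\cO(V_\alpha))$
for every $\alpha$. We may assume that the reduction of $x$ lies on $\cD$.
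Write the completed local ring of $\cX$ there as
$A=\fv[[\epsilon,y_1,\dots,y_n]]$, with $x$ given by $y=0$, and let $z$ be a
local equation of $\cD$. Adjoin variables $u'_1,\dots,u'_n$ and put
$u_i=y_i-\epsilon u'_i$. Then
\[
A[[u']]=B[[\epsilon]],\qquad B=\fv[[u,u']],
\]
and this ring is flat over $\cX$. Let $K$ be the fraction field of $B$.

As $z(x)\neq0$, Weierstrass preparation writes $z$ as a unit times a
distinguished polynomial $W\in B[\epsilon]$. Weierstrass division gives
$f\equiv Q/W^m$ modulo $B[[\epsilon]]$, with $m\geq1$, $Q\in B[\epsilon]$ and
$\deg Q<m\deg W$. Let $r\in B$ be the coefficient of $\epsilon^{m\deg W-1}$ in
$Q$. Then $r$ is the sum of the residues of $Q\,d\epsilon/W^m$ at the roots of
$W$, and its image in $\fv$ is $\res_v(f(x)\,dt)$.

An irreducible factor of $W$ over $K$ corresponds to a prime $\mathfrak{p}$ of
$B[[\epsilon]]$ minimal over $z$. Let $L$ be its residue field. The
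substitution $\epsilon\mapsto\epsilon+\epsilon'$ over $B$, followed by
reduction modulo $\mathfrak{p}$, defines a point
$\gamma\in\cX(L[[\epsilon']])$ with $t(\gamma)=t(\gamma(0))+\epsilon'$. By
flatness, its centre lies over the generic point of some $\cD_\alpha$, where
$dz\neq0$. The coefficient of $\epsilon'$ in $z(\gamma)$ is the image in $L$ of
\[
\frac{\partial z}{\partial\epsilon}+\sum_iu'_i\frac{\partial z}{\partial y_i},
\]
the derivatives being taken in $A$. This image is non-zero, because
$\mathfrak{p}$ is extended from $A$ and does not contain all these derivatives.

Hence $W$ has simple roots and $L/K$ is separable. Moreover $\gamma$ defines a
point of $V_\alpha(L)$, and the value of $R_\alpha$ there is the residue at the
corresponding root. This residue therefore lies in $\wp(L)$. Taking traces and
summing over $\mathfrak{p}$ gives $r\in\wp(K)$, and so $r\in\wp(B)$ because $B$
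is normal. Thus $\res_v(f(x)\,dt)$ lies in $\wp(\fv)$ and has trace zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
The section of $\omega_X^{-1}$ dual to $\omega$ is a wedge of $n$ vector fields
induced by the action. It vanishes along $D$, where the orbits have dimension
less than $n$. So all $\rho_\alpha>0$, which is the only property of $\lambda$
used in \S\ref{sec:proof}. We have $a_\rho=1$ and $\cA_\rho=\cA$.

By \eqref{eq:Z}, an element $f\in\cF$ contributes to $c_\rho$ only if all
$\theta_\alpha(f)=1$. In that case Lemma \ref{lem:deform} shows that
$\psi\circ f$ factors through $\prod_{v\in S}G(F_v)$. It is trivial on the
dense subgroup $G(F)$, so $f=0$ by our choice of $\cF$.

Let $f=0$. For almost all $v$, the irreducible components of the fibre
$V_{\alpha,v}$ correspond to the places of $F_\alpha$ above $v$, and each is
geometrically irreducible over the residue field of its place. By Lang--Weil,
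$q_vI_{\alpha,v}$ is the number of these places with residue field $\fv$, up to
$O(q_v^{-1/2})$. So \eqref{eq:local} shows that the Euler product of
\[
\hat H(0;s\rho)\prod_\alpha\zeta_{F_\alpha}\big(1+\rho_\alpha(s-1)\big)^{-1}
\]
converges uniformly near $s=1$. At $s=1$ we have $\hat H_v=\tau_v(X(F_v))$.
Therefore
\[
\lim_{s\to1}(s-1)^{\#\cA}\hat H(0;s\rho)
=q^{n(g_F-1)}\,\tau_X(X(\ad))\prod_\alpha\rho_\alpha^{-1},
\]
and \eqref{eq:poisson} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
The group $\ga$ satisfies weak approximation and has Tamagawa number $1$. In
particular $X(F)$ is dense in $X(\ad)$. The $D_\alpha$ form a basis of
$\pic(X)$, and they generate the effective cone by the proof of Lemma
\ref{lem:translate}(iii). So Peyre's cone constant is
$\alpha^*(X)=\prod\rho_\alpha^{-1}$. Over a separable closure, the Picard group
is the permutation module on the boundary components, so the cohomological
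factor $\beta(X)$ is $1$. Now apply Theorems \ref{thm:main} and
\ref{thm:constant}.
\end{proof}

\section{Examples}\label{sec:examples}

In the first two examples $G$ is split, $\cB$ is empty, and $D$ has strict
normal crossings with smooth components. All hypotheses of
\cite[Theorem 1.4]{Alf} are therefore satisfied.

\begin{exmp}[Poles outside $\Lambda(d_\lambda)$]\label{ex:extra}
Let $F=\fq(t)$. Blow up $\mathbb{P}^2_{\fq}$ at a closed point of degree $3$ on
the line at infinity. Let $X$ be the base change to $F$, with the metrics given
by the constant model at all places. Translations fix the line at infinity
pointwise, so $X$ is an equivariant compactification of $\mathbb{G}_a^2$. Its
boundary consists of the strict transform $D_1$ of the line and the exceptional
divisor $D_2$. We have $\rho=(3,2)$ and $(\kappa_1,\kappa_2)=(1,3)$, so
$d_\rho=1$ and $e_\rho=3$.

The reduction of $D_2$ has an $\fv$-point only if $3\mid\deg v$. Hence
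$H(x;\rho)\in q^{3\z}$ for all $x\in G(F)$. By periodicity and Theorem
\ref{thm:main}(ii), the point $1+2\pi i/(3\log q)$ is a pole of order
$b_\rho=2$. It does not lie in $\Lambda(d_\rho)$. The discrepancy arises in
\cite[Corollary 7.10]{Alf}, where the poles of $\zeta_{F_\alpha}$ are listed as
if $F_\alpha$ had constant field $\fq$.
\end{exmp}

\begin{exmp}[A point of $\Lambda(d_\lambda)$ that is not a pole]
\label{ex:missing}
Let $F=\mathbb{F}_2(t)$ and
$G=\mathbb{G}_a\times\mathbb{G}_a^2\subset\mathbb{P}^1\times\mathbb{P}^2$, with
coordinates $(x,y)$. Start from the standard metrics
\[
\sns{1}_v^{-1}=\max(1,|x|_v),\qquad\sns{2}_v^{-1}=\max(1,|y_1|_v,|y_2|_v).
\]
Here $\rho=(2,3)$. For $\lambda=(2,5)$ we get $a_\lambda=b_\lambda=g_\lambda=1$
and $d_\lambda=e_\lambda=2$. Put $s_1=1+\pi i/\log2\in\Lambda(d_\lambda)$, so
that $2^{s_1}=-2$.

At one place $v$ of degree one, multiply the metric on $\cO(D_1)$ by the
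following function of the reduction of $y$ in $\mathbb{P}^2(\mathbb{F}_2)$. It
takes the values $4,4,2$ at the three points at infinity, and the value $1$
elsewhere. The old and new heights are both invariant under
$\mathbb{K}=\prod_w\mathfrak{o}_w^3$, and $G(\ad)=G(F)+\mathbb{K}$. By
\eqref{eq:poisson}, the ratio of the two zeta functions is the ratio of their
local factors at $v$.

The points $y$ of norm $2^k$, $k\geq1$, that reduce to a given point at
infinity have volume $4^{k-1}$. Therefore
\[
Z^{\mathrm{new}}_\lambda(s)=
\frac{1+(2\cdot4^{2s}+2^{2s})\,\sigma(s)}{1+3\,\sigma(s)}\,
Z^{\mathrm{old}}_\lambda(s),\qquad
\sigma(s)=\sum_{k\geq1}4^{k-1}2^{-5ks}.
\]
We have $\sigma(s_1)=-1/36$ and $2\cdot4^{2s_1}+2^{2s_1}=36$. So the numerator
vanishes at $s_1$ and the denominator does not. Since
$Z^{\mathrm{old}}_\lambda$ has at most a simple pole at $s_1$, the function
$Z^{\mathrm{new}}_\lambda$ is holomorphic there. The comparison of $Z_\lambda$
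with $\hat H(0;s\lambda)$ rests on positivity, and this example shows that it
cannot be used for non-real $s$ as in \cite[\S9.1]{Alf}.
\end{exmp}

\begin{exmp}[A purely inseparable example]
Let $F=\fq(t)$ and
$G=\Res_{F^{1/p}/F}\mathbb{G}_m/\mathbb{G}_m\subset\mathbb{P}^{p-1}$, the
example studied in \cite[\S10]{Alf}. The boundary $\sum_{i<p}t^ix_i^p=0$ is
geometrically irreducible and anticanonical, so $b_\rho=e_\rho=1$. Give
$\cO(D)\cong\cO(p)$ the $p$-th power of the standard metric. Then
$H(x;\rho)\in q^{p\z}$ for $x\in G(F)$, and Theorem \ref{thm:main} gives
$\cP_\rho=\Lambda(p)$. Thus the factor $p$ in part (iii) is needed. It also
follows that Condition \ref{cond} fails for the standard height, a case that
Theorem \ref{thm:main} nevertheless covers.
\end{exmp}

\end{document}
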